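# Poisson and almost sure laws for recurrence without rates of mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holland and Todd proved an averaged Poisson law for the returns of an orbit to a neighbourhood of its own initial point. Their theorem concerns exponentially mixing interval maps with a density of bounded variation and a bound on short returns. We remove the last two hypotheses. We then prove the law for every ergodic hyperbolic absolutely continuous measure of a $C^{1+\alpha}$ diffeomorphism, in any dimension and with no mixing assumption. In the same generality we prove a law of the iterated logarithm with the exact constant and a zero–one law for recurrence. In normalised form, all three laws also hold for ergodic SRB measures and Hölder equilibrium states of positive entropy on surfaces.

## 1. Introduction

Let $M$ be a connected smooth Riemannian manifold of dimension $D$, with distance $d$. Let $f$ be a Borel self-map of a Borel set $X\subset M$, preserving a probability measure $\mu$. Balls $B(z,r)$ are closed, and are empty if $r<0$. Write $V(r)$ for the volume of a Euclidean $D$-ball of radius $r$, and put $m_n(x)=\min_{1\le k\le n}d(x,f^kx)$.

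### Known results

Holland and Todd [HT] consider interval maps with an ergodic measure $\mu=\rho\,dx$. They assume that $\rho\in BV$ and that:

- **(A1)** correlations decay exponentially for $BV$ against $L^1$;
- **(A2)** $\mu\{x:d(x,f^jx)\le r_n\}\le Cr_n^{\beta_0}$ for $r_n\approx n^{-a}$ and $1\le j\le(\log n)^2$.

Their main theorem [HT, Theorem 2.3] states that, if $nV(r_n)=\tau$, then
$$
\mu\big\{x:\#\{1\le k\le n:d(x,f^kx)\le r_n\}=i\big\}\longrightarrow\int\frac{(\tau\rho)^i}{i!}e^{-\tau\rho}\,d\mu. \tag{1}
$$
They also show that almost surely $m_n<c\log\log n/n$ eventually, provided $2c\inf\rho>1$. For densities with zeros they obtain bounds of order $(\log n)^\gamma/n$. They transfer these results to maps whose first return maps to large sets satisfy the same hypotheses.

The other closest results are as follows.

- The case $i=0$ of (1) is due to Collet [Co] for interval maps with exponential Young towers, and to Pène and Saussol [PS1] for billiards.
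- Dolgopyat, Fayad and Liu [DFL] prove the averaged Poisson law for smooth measures that are exponentially mixing of all orders.
- Zhao [Zh] strengthens (1) to convergence of a point process to a Cox process. This is for uniformly expanding interval maps, under the hypotheses of [HT] together with exponential $\psi$-mixing and a logarithmic modulus of continuity for $\rho$.
- Zero–one laws and Borel–Cantelli lemmas for recurrence are known under quantitative mixing assumptions [HLSW, KKP, KZ, PR].
- For balls with a *fixed* centre, Poisson laws are known for Young towers with exponential or sufficiently fast polynomial tails [CC, HW, PS2]. Fixed-centre return statistics can also be obtained by inducing, notably for interval maps [BSTV, BT].

### New results

We measure closeness by mass. Put
$$
U(z,y)=\mu\big(B(z,d(z,y))\big),\qquad U_k(x)=U(x,f^kx),\qquad \mathcal N_n^x=\sum_{k\ge1}\delta_{(k/n,\;nU_k(x))}.
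$$
We prove the following three laws.

**(P)** If $x$ is distributed according to any probability measure absolutely continuous with respect to $\mu$, then $\mathcal N_n^x$ converges in distribution to the unit rate Poisson process on $[0,\infty)^2$. For $\mu$-a.e. fixed $z$, the same holds with $U(z,f^kx)$ in place of $U_k(x)$.

**(LIL)** For $\mu$-a.e. $x$,
$$\limsup_{n\to\infty}\frac{n\min_{1\le k\le n}U_k(x)}{\log\log n}=1.$$

**(BC)** For every nonincreasing sequence $t_n>0$, the set $\{x:U_n(x)\le t_n\text{ infinitely often}\}$ has measure $0$ if $\sum t_n<\infty$, and measure $1$ otherwise.

An ergodic measure is *hyperbolic* if it has no zero Lyapunov exponent.

**Theorem 1.** *Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold of dimension $D\ge2$, and let $\mu$ be an ergodic hyperbolic measure. Then* (P), (LIL) *and* (BC) *hold in each of the following cases.*

*(a) $\mu$ is absolutely continuous.*

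*(b) $\mu$ is an SRB measure or an equilibrium state of a Hölder potential, and its lower pointwise dimension exceeds $D-2$ almost everywhere.*

*On a surface, (b) covers every ergodic SRB measure or Hölder equilibrium state of positive entropy.*

**Theorem 2.** *Let $X$ be a compact interval, and let $\mu$ be ergodic and absolutely continuous.*

*(a) If $f$ is $C^{1+\alpha}$ and piecewise monotone and $\mu$ has positive Lyapunov exponent, then* (P), (LIL) *and* (BC) *hold. More generally, they hold if $\mu$ is generated by a Gibbs–Markov induced map with integrable return time (see §8.2).*

*(b) If correlations for $BV$ against $L^\infty$ decay faster than every power, then* (P) *and the convergence half of* (BC) *hold.*

*(c) Under* (A1) *and* (A2), (LIL) *holds as well.*

**Corollary 3.** *Let $\mu=\rho\,\mathrm{vol}$, with $\rho$ merely integrable.*

*(i)* (P) *implies that, under $\mu$, the process $\sum_k\delta_{(k/n,\,nV(d(x,f^kx)))}$ converges to the Cox process of intensity $\rho(x)\,\mathrm{Leb}$, where $x$ has law $\mu$. In particular (1) holds.*

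*(ii)* (LIL) *implies that $\limsup_n nV(m_n(x))/\log\log n=1/\rho(x)$ for $\mu$-a.e. $x$.*

*(iii)* (BC) *implies that, for nonincreasing $r_n>0$, the set $\{x:d(x,f^nx)\le r_n\text{ infinitely often}\}$ has measure $0$ or $1$ according as $\sum r_n^D$ converges or diverges.*

Theorem 2(b) therefore contains the main theorem of [HT] and the Cox limit of [Zh]. It needs no short return hypothesis, no $\psi$-mixing and no regularity of $\rho$.

Theorems 1 and 2(a) need no rate of mixing, and $f$ need not be mixing at all. Corollary 3(ii) replaces the upper bounds of [HT] by the exact envelope $\log\log n/(2n\rho(x))$.

Hyperbolicity cannot simply be omitted, as irrational translations of tori show. We do not obtain error rates, and we treat only monotone sequences in (BC).

**Method.** We cut the orbit into excursions and treat each whole excursion as one random variable. The sequence of excursions mixes rapidly, however heavy the tail of their length. A first moment estimate gives the convergence half of (BC), and this replaces the short return hypothesis.

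Several ingredients are borrowed. Discretising the centre and the telescoping in Lemma 8 follow Collet [Co]. The use of density points to exclude short returns follows Saussol [Sau]. Mass-normalised radii appear in [KKP].

## 2. An abstract theorem

For $0<t<1$ let $r_t(z)=\min\{r\ge0:\mu(B(z,r))\ge t\}$, and put $r_0(z)=0$. The function $r_t$ is $1$-Lipschitz, and
$$
U(z,y)<t\iff d(z,y)<r_t(z). \tag{2}
$$
We use the following thin annuli condition.

**(TA)** For $\mu$-a.e. $z$ there is $K\ge1$ such that $\mu(B(z,r_t(z)\pm t^K))/t\to1$ as $t\to0$.

A *list* is a finite nonempty sequence in $M$. The distance between two lists is the maximum distance between corresponding entries, and is infinite if the lengths differ.

An *inducing scheme* consists of an ergodic probability preserving system $(\Omega,\nu,\sigma)$ and measurable maps $\pi:\Omega\to X$ and $R:\Omega\to\{1,2,\dots\}$. We require that $\bar R=\int R\,d\nu<\infty$, that $\pi(\sigma\omega)=f^{R(\omega)}\pi\omega$, and that
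$$
\sum_{\ell\ge0}\mu_\ell=\bar R\mu,\qquad\text{where }\ \Omega_\ell=\{R>\ell\},\quad \mu_\ell=(f^\ell\pi)_*(\nu|_{\Omega_\ell}). \tag{3}
$$
The *excursion* of $\omega$ is the list $E(\omega)=(f^\ell\pi\omega)_{0\le\ell<R(\omega)}$. Put $E_j=E\circ\sigma^j$. The orbit of $\pi\omega$ is the concatenation of $E_0,E_1,\dots$. By (3), the expected number of entries of $E_j$ in a set $A$ is $\bar R\mu(A)$.

For random elements $Y,Y'$, let $\beta(Y;Y')$ be the supremum, over measurable sets, of the difference between their joint law and the product of their laws.

The scheme is *weak* if there are numbers $\delta_g>0$, decaying faster than every power of $g$, with the following property. For each $g\ge1$ there is a random list $Z=Z^g$ on $\Omega$, of length $R$, such that, with $Z_j=Z\circ\sigma^j$,

- **(H1)** $\nu(d(Z,E)>\delta_g)\le\delta_g$;
- **(H2)** $\beta\big(Z_0;(Z_j)_{j\ge g}\big)\le\delta_g$.

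It is *strong* if moreover

- **(H3)** $\beta\big((Z_j)_{0\le j\le k};(Z_j)_{j\ge k+g}\big)\le\delta_g$ for all $k\ge0$.

Nothing beyond integrability is assumed about $R$.

**Theorem 4.** *Assume* (TA). *If there is a weak scheme, then* (P), *the convergence half of* (BC), *and the inequality $\ge$ in* (LIL) *hold. If there is a strong scheme, then* (P), (LIL) *and* (BC) *all hold.*

We prove this in §§3–6 and verify its hypotheses in §§7–8.

### Conventions

**Scales.** For each $m$ we have $\delta_{\lceil n^{1/m}\rceil}\le n^{-m}$ for large $n$. Letting $m$ grow slowly gives $g=g(n)=n^{o(1)}$ such that $\delta_{g(n)}$ decays faster than every power of $n$. Put
$$\varepsilon=\varepsilon_n=n^{-10}\sup_{m\ge n}m^{10}\delta_{g(m)}.$$
Then $\varepsilon_n$ also decays faster than every power, and $\varepsilon_{4n}\le4^{-10}\varepsilon_n$. At scale $n$ we use $Z=Z^{g(n)}$, for which the hypotheses hold with $\varepsilon$ in place of $\delta_g$.

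**The initial point.** We fix $\ell$ and write $x=f^\ell\pi\omega$ for $\omega\in\Omega_\ell$. By (3), it suffices to prove almost sure statements for a.e. $\omega\in\Omega_\ell$, for each $\ell$. If time $k$ of the orbit of $x$ falls in the excursion $E_j$, then
$$
k\ge j,\qquad\text{and almost surely}\quad k=\bar Rj+o(j)\ \text{ as }j\to\infty. \tag{4}
$$
The second statement is the ergodic theorem.

**Signed distances.** For a list $e$ put
$$\Delta_t(z,e)=\min_{y\in e}d(z,y)-r_t(z).$$
This function is $2$-Lipschitz in $z$ and $1$-Lipschitz in $e$.

**Uniform sets.** Besicovitch's differentiation theorem holds for Radon measures on $M$ [Fe, §§2.8–2.9]. Differentiating volume with respect to $\mu$ shows that, for $\mu$-a.e. $z$, we have $r_t(z)\le t^{1/(D+1)}$ for small $t$.

Call a Borel set $G$ *uniform* if this bound and (TA) hold uniformly on $G$, with a single $K$. By Egorov's theorem there are uniform sets of measure arbitrarily close to $1$. For such a set, as $n\to\infty$,
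$$
\mu(B(z,r_t(z)+s))=(1+o(1))\,t\quad\text{uniformly for } z\in G,\ \ n^{-2}\le t\le n^{-1/3},\ \ |s|\le100\varepsilon. \tag{5}
$$
In §§3–6, $G$ always denotes a uniform set.

## 3. Basic estimates

### 3.1. Decoupling the centre

A *configuration* is a tuple $(z,e_g,\dots,e_N)$ consisting of a point and lists, where $N\ge g$. We give configurations the maximum distance.

**Lemma 5.** *The law of $(x,E_g,\dots,E_N)$ under $\nu|_{\Omega_\ell}$ can be coupled with the law of $(z,E_g,\dots,E_N)$ under $\mu_\ell\otimes\nu$ so that pairs at distance greater than $2\varepsilon$ have mass at most $5N\varepsilon$. Consequently, for every Borel set $\mathcal C$ of configurations,*
$$
\nu\big(\Omega_\ell,\ x\in G,\ (x,E_g,\dots,E_N)\in\mathcal C\big)\le\sup_{z\in G}\nu\big(d((z,E_g,\dots,E_N),\mathcal C)<5\varepsilon\big)+5N\varepsilon. \tag{6}
$$

*Proof.* First replace $E_0,E_g,\dots,E_N$ by $Z_0,Z_g,\dots,Z_N$. By (H1), this moves the configuration by at most $\varepsilon$, outside mass $(N+1)\varepsilon$.

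The event $\Omega_\ell$ and the new centre are functions of $Z_0$. By (H2) and maximal coupling, we can make $Z_0$ independent of $(Z_g,\dots,Z_N)$ at a cost of mass $\varepsilon$. Now undo the approximation in the two independent factors. Gluing the three couplings proves the first claim, since $2N+3\le5N$.

Suppose that $x\in G$, that the first configuration lies in $\mathcal C$, and that the two are $2\varepsilon$-close. Then the independent centre is at distance less than $3\varepsilon$ from some point of $G$. Conditioning on that centre and moving it to such a point gives (6). ∎

### 3.2. Short returns are automatically rare

**Lemma 6.** *The convergence half of* (BC) *holds. Moreover, for a.e. $\omega\in\Omega_\ell$ there is an integer $\kappa$ such that*
$$
d(x,f^kx)>(j+2)^{-\kappa}\quad\text{whenever time }k\ge1\text{ falls in }E_j,\ j\ge0. \tag{7}
$$

*Proof.* Let $t_n$ be nonincreasing and summable, and put $u_n=2t_n+n^{-2}$. Then $u_n=o(1/n)$. By (6), (3) and (5),
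$$
\nu\big(\Omega_\ell,\ x\in G,\ \Delta_{u_n}(x,E_n)\le0\big)\le\sup_{z\in G}\nu\big(\Delta_{u_n}(z,E_n)\le15\varepsilon\big)+5n\varepsilon=O(u_n).
$$
By Borel–Cantelli, and since $\mu(G)$ is arbitrarily close to $1$, almost surely $\Delta_{u_j}(x,E_j)>0$ for all large $j$. If time $k$ falls in such an $E_j$, then $U_k(x)\ge u_j>t_k$ by (2) and (4). This proves the first claim.

By (TA), $r_t(x)\ge t^K$ for small $t$. So for large $j$ every entry of $E_j$ is at distance greater than $j^{-2K}$ from $x$. In particular $x$ is not periodic. The finitely many remaining distances are therefore positive, and (7) holds for large $\kappa$. ∎

For a ball $B$, let $Q_n(B)$ be the expected number of entries of $E_0$ that lie in $B$ and are followed by another point of $B$, either later in $E_0$ or in one of $E_1,\dots,E_g$. For Borel $A\subset B$, every entry of $E_0$ in $A$ except the last is counted in this way. Hence
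$$
\bar R\mu(A)-Q_n(B)\le\nu(E_0\text{ meets }A)\le\bar R\mu(A). \tag{8}
$$

Define
$$\lambda_\kappa=\sum_\ell(f^\ell\pi)_*\big(\nu|_{\{\omega\in\Omega_\ell:\ (7)\text{ fails}\}}\big).$$
These measures are at most $\bar R\mu$, and they decrease to zero by Lemma 6. So the densities $h_\kappa=d\lambda_\kappa/d\mu$ decrease to zero almost everywhere.

From now on we require two more properties of a uniform set $G$:

- $h_\kappa\to0$ uniformly on $G$;
- for each $\kappa$, $\lambda_\kappa(B(z,r))/\mu(B(z,r))\to h_\kappa(z)$ uniformly on $G$ as $r\to0$.

By the theorems of Besicovitch and Egorov, uniform sets still have measure arbitrarily close to $1$.

**Lemma 7.** *Uniformly in the range of (5), $Q_n(B(z,r_t(z)+s))=o(t)$. If $|s|\le99\varepsilon$, the events $H_j=\{\Delta_t(z,Z_j)\le s\}$ satisfy*
$$
\nu(H_0)=(\bar R+o(1))t,\qquad 
\nu\Big(H_0\cap\bigcup_{i=1}^gH_i\Big)\le Q_n\big(B(z,r_t(z)+s+\varepsilon)\big)+(g+1)\varepsilon=o(t).
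$$

*Proof.* The ball $B=B(z,r_t(z)+s)$ has diameter $O(n^{-1/(3D+3)})$, while $g=n^{o(1)}$. For fixed $\kappa$ and large $n$, the diameter is therefore less than $(g+2)^{-\kappa}$. Every entry counted by $Q_n(B)$ then violates (7), so
$$Q_n(B)\le\lambda_\kappa(B)\le\big(\sup\nolimits_G h_\kappa+o(1)\big)t.$$
Letting $\kappa\to\infty$ proves the first claim. The others follow from (H1), (5) and (8). ∎

### 3.3. Avoidance probabilities

**Lemma 8.** *Let $I$ be a finite interval of integers and let $h\ge1$ be an integer. Let $A_j$, $j\in I$, be events with probabilities $p_j\le p$, and put $A_j=\emptyset$ for $j\notin I$. For an event $F$ put $F_j=F\cap\bigcap_{i\ge j}A_i^c$. Suppose that*
$$|\nu(A_j\cap F_{j+h})-p_j\nu(F_{j+h})|\le\varepsilon\qquad(j\in I).$$
*Then, with $b_j=\nu\big(A_j\cap\bigcup_{j<i<j+h}A_i\big)$,*
$$
-|I|(\varepsilon+hp^2)\le\nu\Big(F\cap\bigcap_{j\in I}A_j^c\Big)-e^{-\sum p_j}\nu(F)\le|I|(\varepsilon+hp^2)+\sum_{j\in I}b_j.
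$$

*Proof.* We have $\nu(F_j)=\nu(F_{j+1})-\nu(A_j\cap F_{j+1})$. Also
$$0\le\nu(A_j\cap F_{j+h})-\nu(A_j\cap F_{j+1})\le b_j,\qquad 0\le\nu(F_{j+h})-\nu(F_{j+1})\le(h-1)p.$$
Since $|e^{-p_j}-1+p_j|\le p^2$, it follows that
$$-(\varepsilon+hp^2)\le\nu(F_j)-e^{-p_j}\nu(F_{j+1})\le\varepsilon+hp^2+b_j.$$
Iterate over $j\in I$. ∎

**Lemma 9.** *Suppose the scheme is strong, and let $0<\eta<1$. For all large $n$, all $z\in G$, all $0<t\le n^{-4/5}$ and all integer intervals $I\subset[1,n]$,*
$$
\nu\big(\Delta_t(z,E_j)>-50\varepsilon\text{ for all }j\in I\big)\le e^{-(1-\eta)\bar R|I|t}+n^{-1/2}.
$$

*Proof.* If $t<n^{-2}$, the right side exceeds $1$. Otherwise take $H_j$ as in Lemma 7, with $s=-51\varepsilon$. Outside a set of probability $n\varepsilon$, the event in question implies that no $H_j$ with $j\in I$ occurs.

Put $A_j=H_j\setminus\bigcup_{j<i\le j+g}H_i$. By Lemma 7, $\nu(A_j)=(\bar R+o(1))t$. Since $A_j$ depends only on $Z_j,\dots,Z_{j+g}$, (H3) lets us apply Lemma 8 with $h=2g$ and $F=\Omega$.

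If $0<i-j\le g$, then $A_i\cap A_j=\emptyset$. If $i-j>g$, then $\nu(A_i\cap A_j)\le\nu(H_0)^2+\varepsilon$. The total error is thus $O(ng(t^2+\varepsilon))\le n^{-3/5+o(1)}$. ∎

## 4. Proof of (P)

Only a weak scheme is used here.

**Step 1: a fixed centre.** For $z\in G$ define
$$\Xi_n^z=\sum_{j\ge g}\sum_{y\in E_j}\delta_{(\bar Rj/n,\;nU(z,y))}.$$
We claim that, under $\nu$, this converges to the unit rate Poisson process. By Kallenberg's criterion [Ka, Proposition 16.17], it suffices to show that
$$\mathbb E\,\Xi_n^z(W)\to|W|\quad\text{and}\quad\nu(\Xi_n^z(W)=0)\to e^{-|W|}$$
for every finite union $W$ of bounded rectangles $[a,b)\times[a',b')$.

Let $Y_j=\{y:(\bar Rj/n,nU(z,y))\in W\}$. This set is empty unless $j=O(n)$. By (2), it is a union of annuli $\{r_{a/n}(z)\le d(z,y)<r_{b/n}(z)\}$, with $a,b$ in a fixed finite set. So (5) and a Riemann sum give
$$\mathbb E\,\Xi_n^z(W)=\bar R\sum_{j\ge g}\mu(Y_j)\to|W|.$$
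By (8) and Lemma 7, also $\sum_{j\ge g}\nu(E_j\text{ meets }Y_j)\to|W|$.

Put $A_j=\{Z_j\text{ meets }Y_j\}$. Suppose exactly one of $A_j$ and $\{E_j\text{ meets }Y_j\}$ occurs. Then either $d(Z_j,E_j)>\varepsilon$, or some entry of $E_j$ has distance from $z$ within $\varepsilon$ of one of the radii $r_{a/n}(z)$, $a>0$. By (H1) and (5), this has probability $o(1/n)$, uniformly in $j$.

By (H2), Lemma 8 applies with $h=g$ and $F=\Omega$. Here $p=O(1/n)$, and $b_j=o(1/n)$ by Lemma 7. Hence $\nu(\Xi_n^z(W)=0)\to e^{-|W|}$, which proves the claim.

**Step 2: the true centre.** Fix a Lipschitz function $\varphi\ge0$ supported in $[0,T)^2$, and let $N=\lceil Tn\rceil$. For a configuration $\mathbf c=(z,e_g,\dots,e_N)$ put
$$\Phi_n(\mathbf c)=\sum_{j=g}^N\sum_{y\in e_j}\varphi\big(\bar Rj/n,\,nU(z,y)\big).$$
Let $L_T(\mathbf c)$ be the number of entries $y$ of these lists with $nU(z,y)<T$.

Suppose that $z\in G$, that $d(z,z')\le2\varepsilon$ and $d(y,y')\le2\varepsilon$, and that one of $U(z,y)$, $U(z',y')$ is at most $T/n$. We claim that, uniformly,
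$$
|U(z,y)-U(z',y')|=o(1/n). \tag{9}
$$
Indeed, with $s=d(z,y)$, both numbers lie between $\mu(B(z,s-6\varepsilon))$ and $\mu(B(z,s+6\varepsilon))$. Suppose they differ by more than $\eta/n$, for a fixed $\eta>0$. Put
$$t=\mu(B(z,s-6\varepsilon))+\eta/n\in[\eta/n,(T+\eta)/n].$$
Then $r_t(z)\le s+6\varepsilon$, so $\mu(B(z,r_t(z)-12\varepsilon))\le t-\eta/n$. For large $n$ this contradicts (5), proving (9).

Couple $\mathbf c=(x,E_g,\dots,E_N)$ with the independent-centre configuration $\mathbf c'$ as in Lemma 5. Since $\mu\{y:U(z,y)<t\}\le t$ for every $z$, the variables $L_{T+1}(\mathbf c')$ have bounded integrals. If the centre of $\mathbf c'$ lies in $G$ and $d(\mathbf c,\mathbf c')\le2\varepsilon$, then (9) gives, for large $n$,
$$L_T(\mathbf c)\le L_{T+1}(\mathbf c'),\qquad|\Phi_n(\mathbf c)-\Phi_n(\mathbf c')|\le o(1)L_{T+1}(\mathbf c').$$
As $\mu(G)$ is arbitrarily close to $1$, the sequence $L_T(\mathbf c)$ is tight and $\Phi_n(\mathbf c)-\Phi_n(\mathbf c')\to0$ in measure.

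Now $\Phi_n(\mathbf c')=\Xi_n^z(\varphi)$. For bounded Lipschitz $\psi$, Step 1 and dominated convergence give
$$
\int_{\Omega_\ell}\psi(x)e^{-\Phi_n(\mathbf c)}\,d\nu\to\Lambda(\varphi)\int\psi\,d\mu_\ell,\qquad\Lambda(\varphi)=\exp\Big(-\iint(1-e^{-\varphi})\Big). \tag{10}
$$

**Step 3: the true time.** We compare $\mathcal N_n^x(\varphi)$ with $\Phi_n(\mathbf c)$.

Almost surely, for large $n$, the excursions with $j<g$ contribute nothing to $\mathcal N_n^x(\varphi)$. This follows from (7), because $(g+2)^{-\kappa}>r_{T/n}(x)$. Those with $j>N$ contribute nothing because $k\ge j$. For the others, (4) gives $|k-\bar Rj|=o(n)$ uniformly. Hence
$$|\mathcal N_n^x(\varphi)-\Phi_n(\mathbf c)|\le o(1)L_T(\mathbf c)\to0\quad\text{in measure}.$$

Substitute this in (10) and sum over $\ell$, using (3) and $\sum_\ell\nu(\Omega_\ell)<\infty$. We obtain
$$\int\psi(x)\,e^{-\mathcal N_n^x(\varphi)}\,d\mu(x)\to\Lambda(\varphi)\int\psi\,d\mu.$$
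By density this holds for all $\psi\in L^1(\mu)$. Convergence of these Laplace functionals proves the first assertion of (P).

For the second assertion, fix $z_0\in G$ and repeat Steps 2 and 3 with $U(z_0,\cdot)$ in both configurations. The initial point now enters only through $\psi$. The excursions with $j<g$ can be discarded, because the probability that one of them meets $B(z_0,r_{T/n}(z_0))$ is $O(g/n)$. ∎

## 5. Proof of (LIL)

Let $w_n$ be the minimum of $U(x,y)$ over the entries $y$ of $E_1,\dots,E_n$. By (TA), $\mu$ has no atoms, so Poincaré recurrence gives $\inf_kU_k(x)=0$ almost surely. Each $U_k(x)$ is positive, since $x$ is almost surely a nonperiodic point of $\operatorname{supp}\mu$.

The entries of $E_0$ therefore do not affect the running minimum at large times. By (4) and monotonicity, the upper limit in (LIL) equals
$$\limsup_n\frac{\bar Rnw_n}{\log\log n}.$$
Fix $0<\eta<1/3$.

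### Upper bound (strong scheme)

Put $t_n=(1+3\eta)\log\log n/(\bar Rn)$. If $w_n\ge t_n$, then $\Delta_{t_n}(x,E_j)\ge0$ for $g\le j\le n$. Since $(1-\eta)(1+3\eta)>1+\eta$, inequality (6) and Lemma 9 give, for large $n$,
$$
\nu(\Omega_\ell,\ x\in G,\ w_n\ge t_n)\le(\log n)^{-1-\eta}+2n^{-1/2}. \tag{11}
$$
This is summable along $n=\lfloor(1+\eta)^k\rfloor$. By Borel–Cantelli and the monotonicity of $w_n$, the upper limit is almost surely at most $(1+\eta)(1+3\eta)$. Let $\eta\to0$.

### Lower bound (weak scheme)

We work at a single scale $n$ and examine many time ranges at once. Put
$$q=\lceil(\log n)^2\rceil,\qquad n_k=\lceil\sqrt n\rceil q^k,\qquad u_k=\frac{(1-2\eta)\log\log n}{\bar Rn_k}.$$
Let $J$ be maximal with $n_J\le n$, so that $J\sim\log n/(4\log\log n)$. We claim that
$$
\nu\big(\Omega_\ell,\ x\in G,\ \text{for each }1\le k\le J\text{ some }j\in[g,n_k]\text{ has }\Delta_{u_k}(x,E_j)<0\big)\to0. \tag{12}
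$$

For $z\in G$ let $H_j^k=\{\Delta_{u_k}(z,Z_j)\le16\varepsilon\}$. By (6) and (H1), it suffices to show that
$$\nu\Big(\bigcap_{k=1}^J\bigcup_{j=1}^{n_k}H_j^k\Big)\to0\quad\text{uniformly in }z\in G.$$
By Lemma 7, $p_k:=\nu(H_0^k)\le(1-\eta)\log\log n/n_k$. So the probability that some $H_j^k$ with $1\le j\le2n_{k-1}$ occurs is at most $2J\log\log n/q$, which tends to zero.

It remains to treat the events $C_k=\bigcup_{2n_{k-1}<j\le n_k}H_j^k$. The event $F=\bigcap_{k<i\le J}C_i$ depends only on the $Z_j$ with $j>2n_k\ge n_k+g$. So (H2) lets us apply Lemma 8 with $h=g$. Its lower bound gives
$$\nu(F\setminus C_k)\ge(\log n)^{\eta-1}\nu(F)-n_k(\varepsilon+gp_k^2).$$
The last term is at most $n^{-1/3}$ for large $n$. Downward induction on $k$ yields
$$\nu\Big(\bigcap_{k=1}^JC_k\Big)\le\big(1-(\log n)^{\eta-1}\big)^J+Jn^{-1/3}\to0.$$
This proves (12).

By (7), almost surely for large $n$ we have $\Delta_{u_k}(x,E_j)>0$ for all $1\le j<g$ and $1\le k\le J$. So, outside a subset of $\Omega_\ell\cap\{x\in G\}$ of measure $o(1)$, some $k$ satisfies $w_{n_k}\ge u_k$. In that case
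$$\sup_{m\ge\sqrt n}\frac{\bar Rmw_m}{\log\log m}\ge1-2\eta.$$
These events decrease with $n$, so each of them holds almost everywhere on $\Omega_\ell\cap\{x\in G\}$. Let $\mu(G)\to1$ and $\eta\to0$. ∎

## 6. The divergence half of (BC)

Suppose the scheme is strong and $\sum t_n=\infty$. Fix an integer $b>\bar R$ and put
$$n_k=4^k,\qquad I_k=(n_k/2,n_k]\cap\mathbb Z,\qquad u_k=\min(t_{bn_k},1/n_k).$$
By Cauchy condensation, $\sum n_ku_k=\infty$.

Suppose that $k$ is large and $\Delta_{u_k}(x,E_j)<0$ for some $j\in I_k$. By (2) and (4), there is a time $m\in[j,bn_k]$ with $U_m(x)<u_k\le t_m$. So it suffices to show, for each large $k_0$, that the set
$$\Omega_\ell\cap\{x\in G\}\cap\{\Delta_{u_k}(x,E_j)\ge0\text{ for all }k\ge k_0,\ j\in I_k\}$$
is null.

Let $a_k=2\sum_{i>k}\varepsilon_{n_i}$, so that $a_k\le\varepsilon_{n_k}$. The set above is contained in each of the events
$$F_k=\{\omega\in\Omega_\ell:\ d(x,G)\le a_k,\ \ \Delta_{u_i}(x,E_j)\ge-3a_k\text{ for }k_0\le i\le k,\ j\in I_i\}.$$

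Fix $k>k_0$ and work at scale $n=n_k$. Let $\tilde x$ be the entry of $Z_0$ corresponding to $x$, and define
$$\tilde F=\{\omega\in\Omega_\ell:\ d(\tilde x,G)\le a_k+\varepsilon,\ \ \Delta_{u_i}(\tilde x,Z_j)\ge-3(a_k+\varepsilon)\text{ for }k_0\le i<k,\ j\in I_i\}.$$
Since $a_{k-1}=a_k+2\varepsilon$, (H1) shows that, outside a set of measure $(n+1)\varepsilon$,
$$F_k\subset\tilde F\cap\{\Delta_{u_k}(\tilde x,Z_j)\ge-6\varepsilon\text{ for all }j\in I_k\}\qquad\text{and}\qquad\tilde F\subset F_{k-1}.$$

Both $\tilde F$ and $\tilde x$ are determined by $Z_0,\dots,Z_{n/4}$. By (H3), at a cost of $\varepsilon$ we may treat $(Z_j)_{j\in I_k}$ as independent of them.

On $\tilde F$, the point $\tilde x$ is within $3\varepsilon$ of some $z\in G$. Outside probability $n\varepsilon$, the condition on $I_k$ then implies that $\Delta_{u_k}(z,E_j)\ge-13\varepsilon$ for all $j\in I_k$. Lemma 9 with $\eta=1/2$ now gives
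$$\nu(F_k)\le e^{-n_ku_k/4}\,\nu(F_{k-1})+2\cdot2^{-k}.$$
Iterating from any $k_1\ge k_0$ and using $\sum n_ku_k=\infty$, we get $\limsup_k\nu(F_k)\le2\sum_{k>k_1}2^{-k}$. Hence $\nu(F_k)\to0$. This completes the proof of Theorem 4. ∎

## 7. Thin annuli

Thin annuli conditions were studied by Pawelec, Urbański and Zdunik [PUZ]. Buczolich and Seuret [BuSe] obtain such conditions from dimension bounds, using intersections of annuli in the planar case. We need the following statement.

**Proposition 10.** (TA) *holds if $\mu\ll\mathrm{vol}$. It also holds if $M$ is closed, $D\ge2$, and the lower pointwise dimension of $\mu$ exceeds $D-2$ almost everywhere.*

*Proof.* If $\mu=\rho\,\mathrm{vol}$, then $\mu(B(z,r))\sim\rho(z)V(r)$ with $0<\rho(z)<\infty$, for $\mu$-a.e. $z$. So (TA) holds with $K=2$.

In the second case, almost all of $M$ is covered by countably many Borel sets $S$ with the following property. The measure $\lambda=\mu|_S$ satisfies $\lambda(B(w,r))\le Cr^a$ for all $w$ and $r$, where $a>D-2$ and $C$ depend on $S$. Fix such a set.

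Fix a small $r_*>0$, less than a tenth of the injectivity radius. For small $\xi>0$ define
$$A_\xi(z)=\sup_{0\le r\le r_*}\lambda\{y:|d(z,y)-r|\le\xi\}.$$
We claim that, for some $\gamma>0$,
$$
\int A_\xi^3\,d\lambda=O(\xi^{4\gamma}). \tag{13}
$$

For a triple $\mathbf y=(y_1,y_2,y_3)$ let
$$P(\mathbf y)=\{z:\ d(z,y_i)\le2r_*,\ \ |d(z,y_i)-d(z,y_j)|\le2\xi\ \text{ for all }i,j\}.$$
By Fubini's theorem, $\int A_\xi^3\,d\lambda\le\int\lambda(P(\mathbf y))\,d\lambda^3(\mathbf y)$.

Put $s=\xi^\theta$, where $0<\theta<1/10$ is chosen below. The triples having two points within distance $s$ have mass $O(s^a)$. Fix any other triple, and fix $z_0\in P(\mathbf y)$. In what follows, $c$ denotes positive constants depending only on $M$ and $r_*$.

The triangle inequality gives $d(z_0,y_i)\ge s/3$. Let $v_i$ be the unit vector at $z_0$ pointing to $y_i$. The exponential map is Lipschitz, and the three distances agree up to $2\xi=o(s)$. Hence $|v_i-v_j|\ge cs$ for $i\ne j$. The triangle $v_1v_2v_3$ has circumradius at most $1$, so its area is at least $cs^3$.

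In normal coordinates at $z_0$, consider
$$\Psi(z)=\big(d(z,y_1)-d(z,y_2),\ d(z,y_1)-d(z,y_3)\big).$$
The rows of $d\Psi(z_0)$ are $v_2-v_1$ and $v_3-v_1$. Its two singular values are bounded, and their product is twice the area above. So both are at least $cs^3$. The second derivatives of $\Psi$ are $O(1/s)$ on $B(z_0,s/6)$.

Let $\Pi$ be the orthogonal projection onto $\ker d\Psi(z_0)$, a space of dimension $D-2$. For a small constant $c_1>0$, the mean value inequality gives
$$|\Psi(z)-\Psi(z')|+|\Pi(z-z')|\ge cs^3|z-z'|\qquad\text{for }z,z'\in B(z_0,c_1s^4).$$

On $P(\mathbf y)$ we have $|\Psi|\le3\xi$. Cut the unit ball of $\ker d\Psi(z_0)$ into $O(\xi^{2-D})$ pieces of diameter at most $\xi$. Their preimages under $\Pi$ divide $P(\mathbf y)\cap B(z_0,c_1s^4)$ into sets of diameter $O(\xi s^{-3})$.

The set $P(\mathbf y)$ is covered by $O(s^{-4D})$ balls of radius $c_1s^4$ centred in $P(\mathbf y)$. Therefore
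$$\int A_\xi^3\,d\lambda=O\big(s^a+s^{-4D-3a}\,\xi^{a-D+2}\big).$$
Since $a>D-2\ge0$, taking $\theta$ small proves (13).

Apply Markov's inequality and Borel–Cantelli along $\xi=2^{-k}$. By monotonicity in $\xi$, we get $A_\xi(z)=O(\xi^\gamma)$ for a.e. $z\in S$. By Besicovitch's theorem, a.e. $z\in S$ also satisfies $\mu(B(z,r)\setminus S)=o(\mu(B(z,r)))$.

At such a point take $K>\max(1,1/\gamma)$ and put $b_\pm=\mu(B(z,r_t(z)\pm t^K))$. Then
$$b_-<t\le b_+\qquad\text{and}\qquad b_+-b_-\le O(t^{K\gamma})+o(b_+).$$
Hence $b_\pm/t\to1$. ∎

## 8. Proofs of the main results

Proposition 10 gives (TA) in every case of Theorems 1 and 2. It remains to construct the schemes.

### 8.1. Theorem 2(b) and (c)

Take $\Omega=X$, $\nu=\mu$, $\sigma=f$, $\pi=\mathrm{id}$ and $R=1$. Let $\Theta(g)>0$ be the rate of decay of correlations. Partition $X$ into $O(\Theta(g)^{-1/2})$ intervals of length at most $\Theta(g)^{1/2}$, and let $Z^g(x)$ be the midpoint of the interval containing $x$.

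For each such interval $I$ and each Borel set $A$,
$$|\mu(I\cap f^{-g}A)-\mu(I)\mu(A)|\le3\Theta(g).$$
Summing over $I$, with $A$ allowed to depend on $I$, gives (H2) with $\delta_g=O(\Theta(g)^{1/2})$. Condition (H1) is clear. So the scheme is weak, which proves (b) and the lower bound in (LIL).

For (c), we need a substitute for (11) along $n=\lfloor(1+\eta)^k\rfloor$. By (A1) we may take $g=\lceil(\log n)^{3/2}\rceil$. By (A2) there is $c>0$ such that, for large $n$,
$$\mu\{y:d(y,f^jy)\le n^{-1/2}\text{ for some }1\le j\le g\}\le n^{-c}.$$
With $r=(\log n)/n$, Fubini's theorem gives $\int Q_n(B(z,r))\,dz\le2rn^{-c}$. By Markov's inequality and Borel–Cantelli, a.e. $z$ satisfies $Q_n(B(z,r))\le n^{-1-c/2}$ for all large $n$ in our sequence.

Also $r_{t_n}(z)\le r$ eventually, for $\mu$-a.e. $z$, since $\rho(z)>0$. Remove a set of small measure from $G$ so that both bounds hold uniformly on $G$.

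In the proof of Lemma 9, now take $A_j=H_j$ and $h=g$. This requires only (H2), and Lemma 7 gives $\sum b_j=O(n^{-c/2})$. So (11) holds along the sequence with an extra error $O(n^{-c/2})$, which is summable. The upper bound in (LIL) follows as before. ∎

### 8.2. Theorem 2(a)

We use the following standard fact [AD].

**(GM)** A full-branch Gibbs–Markov map has a unique invariant probability $\nu$ that is absolutely continuous with respect to its reference measure. The density is bounded above and below. There are $C$ and $\theta<1$ such that, for every cylinder $A$ of length $k$ and every measurable $B$,
$$|\nu(A\cap\sigma^{-k-n}B)-\nu(A)\nu(B)|\le C\theta^n\nu(A)\nu(B).$$

In particular the symbol process $(\omega_i)$, one-sided or two-sided, is ergodic and exponentially $\beta$-mixing. If $Z^g$ depends only on the symbols with $|i|\le g/3$, then (H3) holds with an exponentially small bound. Only (H1) then needs checking.

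The general hypothesis in Theorem 2(a) means the following.

- An interval $J$ is partitioned, modulo a null set, into intervals $J_a$, with integers $R_a\ge1$ satisfying $\sum R_a|J_a|<\infty$.
- The maps $f^\ell|_{J_a}$, $\ell\le R_a$, are continuous.
- The maps $\sigma=f^{R_a}:J_a\to J$ are uniformly expanding diffeomorphisms, with $\log|\sigma'(y)/\sigma'(y')|\le C|\sigma y-\sigma y'|^{\alpha}$ on each $J_a$.
- $\mu$ is given by (3), with $\Omega=J$, $\pi$ the inclusion and $\nu$ as in (GM).

Dobbs [Do, Theorem 5 of the arXiv version] proves that such an induced map exists for every ergodic absolutely continuous invariant probability with positive Lyapunov exponent of a piecewise monotone $C^{1+\alpha}$ map.

Let $k=\lfloor g/3\rfloor$. On each cylinder $J_{a_0\dots a_k}$, let $Z^g$ be the excursion of one chosen point of that cylinder. Expansion and bounded distortion give $\nu(J_{a_0\dots a_k})\le C\theta^k\nu(J_{a_0})$ for some $\theta<1$.

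For fixed $a_0$ and $\ell<R_{a_0}$, the intervals $f^\ell J_{a_0\dots a_k}$ have disjoint interiors. So at most $|X|/\delta$ of them are longer than $\delta$. Hence
$$\nu(d(Z^g,E)>\delta)\le\sum_{a_0}R_{a_0}\frac{|X|}{\delta}\,C\theta^k\nu(J_{a_0})=\frac{C|X|\bar R\,\theta^k}{\delta}.$$
Taking $\delta=\theta^{k/2}$ gives (H1) with an exponentially small bound. The scheme is strong, and Theorem 4 applies. ∎

### 8.3. Theorem 1

In both cases $\mu$ has no atoms. An ergodic hyperbolic measure that is not carried by a periodic orbit has exponents of both signs, so the following coding theorem applies.

**Coding** (Sarig [S1] for $D=2$; Ben Ovadia [BO] in general). There are a two-sided countable Markov shift $(\Sigma,\hat f)$, a Hölder map $p:\Sigma\to M$ with $p\hat f=fp$, and an ergodic measure $\hat\mu$ with $p_*\hat\mu=\mu$. The map $p$ preserves the entropy of every invariant probability measure. There is a splitting $T_{p(v)}M=E^s(v)\oplus E^u(v)$, Hölder in $v\in\Sigma$, in which $E^s$ is exponentially contracted in forward time and $E^u$ in backward time.

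**Equilibrium measures** (Buzzi and Sarig [BS]; see [S2] for the two-sided setting). Let $\phi$ be a bounded Hölder potential of finite pressure $P$ on a transitive countable Markov shift. Then $\phi$ is boundedly cohomologous to a bounded Hölder function $\phi^+$ of the nonnegative coordinates. The one-sided marginal of any equilibrium measure is equivalent to a measure that is finite on cylinders and for which the shift has Jacobian $e^{P-\phi^+}$.

Restrict $\Sigma$ to the transitive component carrying $\hat\mu$. We first check that $\hat\mu$ is an equilibrium measure of a bounded Hölder potential.

If $\mu$ is an equilibrium state of a Hölder function $\phi_0$, take $\phi=\phi_0\circ p$. The claim follows because $p$ preserves entropy.

If $\mu$ is absolutely continuous or SRB, take $\phi(v)=-\log|\det(df|_{E^u(v)})|$. For every invariant probability $m$ on $\Sigma$, the number $-\int\phi\,dm$ is the integrated sum of the positive exponents of $p_*m$. Ruelle's inequality gives $h(m)+\int\phi\,dm\le0$. Pesin's entropy formula gives equality for $\hat\mu$.

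In both cases the pressure is finite, since all entropies are at most $h_{\rm top}(f)$.

Choose a symbol $a$ with $\hat\mu[a]>0$. Let $\Omega=[a]$, $\nu=\hat\mu(\,\cdot\mid[a])$ and $\pi=p$. Let $R$ and $\sigma$ be the first return time and first return map to $[a]$. Kac's formula gives $\bar R<\infty$ and (3).

Code the points of $\Omega$ by their sequences $(\omega_i)_{i\in\mathbb Z}$ of first return words. The one-sided return map has full branches. The logarithm of its Jacobian is the Birkhoff sum of $P-\phi^+$ along a return word. Summing a geometric series shows that this is Hölder on each branch, uniformly in the word. So the return map is Gibbs–Markov, and (GM) applies to $\nu$.

Suppose that $\omega_i=\omega_i'$ for $|i|\le k$. Every return word has length at least one. So for each $0\le\ell<R(\omega)$, the sequences $\hat f^\ell\omega$ and $\hat f^\ell\omega'$ in $\Sigma$ agree in the coordinates from $-k$ to $k$. Since $p$ is Hölder,
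$$d(E(\omega),E(\omega'))\le C\theta^k$$
for some $\theta<1$, with constants independent of $R(\omega)$.

Take $k=\lfloor g/3\rfloor$, and let $Z^g$ be the excursion of one chosen point in each cylinder $[\omega_{-k},\dots,\omega_k]$. Then (H1) holds with an exponentially small bound. The scheme is strong, and Theorem 4 applies.

Finally, let $D=2$ and $h(\mu)>0$. Ruelle's inequality for $f$ and $f^{-1}$ shows that $\mu$ is hyperbolic. If $L>1$ is a Lipschitz constant for $f$, then $B(z,\delta L^{-n})$ lies in the Bowen ball at $z$ of length $n$ and radius $\delta$. By the Brin–Katok formula [BK], the lower pointwise dimension is at least $h(\mu)/\log L>0$ almost everywhere. So the dimension condition in (b) holds. ∎

### 8.4. Corollary 3

For $\mu$-a.e. $x$ we have $\mu(B(x,r))\sim\rho(x)V(r)$ with $0<\rho(x)<\infty$.

(i) Since (P) holds for every absolutely continuous initial law, the pair $(\rho(x),\mathcal N_n^x)$ converges in distribution to a pair with independent components. For a.e. $x$,
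$$nV(d(x,f^kx))=(1+o(1))\,nU_k(x)/\rho(x),$$
uniformly over those $k$ for which either side is at most a given constant. Rescaling the second coordinate therefore gives the Cox limit. Counting the points in $[0,1]\times[0,\tau]$ gives (1).

(ii) We have $\min_{k\le n}U_k(x)=\mu(B(x,m_n(x)))\sim\rho(x)V(m_n(x))$.

(iii) By Poincaré recurrence we may assume $r_n\to0$. For a.e. $x$ there is an integer $C$ such that $r_n^D/C<\mu(B(x,r_n))\le Cr_n^D$ for large $n$. For every integer $C\ge1$, apply (BC) with $t_n=Cr_n^D$ in the convergent case and with $t_n=r_n^D/C$ in the divergent case. ∎
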